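\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cp}{cap}

\title{Large unavoidable sets in asymmetric Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that there is an integer $\lambda\ge2$ such that every red/blue colouring of three-dimensional space with no red unit distance contains a blue congruent copy of $\{\lambda,\lambda^2,\dots,\lambda^m\}$ for every $m$. Arbitrarily large separated sets with the same property are found in the plane. This solves a problem of Conlon and Fox: the logarithmic dependence on the diameter in their theorem cannot be removed in any dimension $n\ge2$, and it is sharp for every $n\ge3$.
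\end{abstract}

\section{Introduction}

Euclidean Ramsey theory, founded by Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{erdos1,erdos2}, studies the configurations that must appear in a single colour when $\E^n$ is coloured. In its asymmetric form, each colour is asked for a different configuration. Put $\ell_i=\{1,\dots,i\}$, where a set of real numbers is always regarded as a collinear configuration. The notation
$$\E^n\rightarrow(\ell_2,K)$$
means that every red/blue colouring of $\E^n$, measurable or not, has two red points at distance $1$ or a blue congruent copy of $K$. Such a set $K$ is called \emph{unavoidable} in $\E^n$. The following results are known.
\begin{itemize}
\item Every four-point set is unavoidable in the plane (Juh\'asz \cite{juhasz}), but some eight-point set is not (Csizmadia and T\'oth \cite{ct}).
\item $\E^3\rightarrow(\ell_2,\ell_6)$ (Arman and Tsaturian \cite{at}), and even $\E^2\rightarrow(\ell_2,\ell_7)$ (Hoff, Hu and Liu \cite{hhl}).
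\item Every set with fewer than $\chi(\E^n)$ points is unavoidable in $\E^n$ (Szlam \cite{szlam}), and the chromatic number satisfies $\chi(\E^n)\ge(2+o(1))^n$ (Davies \cite{davies}).
\end{itemize}

Every subset of a unit sphere is unavoidable. To bound the size of $K$, it is therefore natural to assume that $K$ is \emph{$1$-separated}, that is, that its points are at distance at least $1$ from each other. Let $\Lambda_n(R)$ be the largest size of a $1$-separated unavoidable set in $\E^n$ of diameter at most $R$. Conlon and Fox \cite{cf} proved that
\begin{equation}\label{eq:cf}
\Lambda_n(R)\le10^{4n}\log(R+1)\qquad(R>1),
\end{equation}
and the factor depending on $n$ was reduced by Currier, Mody, Xie and Zhang \cite{cmxz}. None of the results listed above gives a lower bound that tends to infinity with $R$.

Conlon and Fox \cite[Section 3]{cf} posed the problem of removing the dependence on $R$ from \eqref{eq:cf}. We show that this is impossible for every $n\ge2$. For an absolute constant $c>0$ and all $R\ge3$,
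$$\Lambda_2(R)\ge c\sqrt{\log R}\qquad\text{and}\qquad\Lambda_n(R)\ge c\cdot1.2^n\log R\quad(n\ge3).$$
Thus $\Lambda_n(R)=2^{\Theta(n)}\log R$ for $n\ge3$, so \eqref{eq:cf} has the correct form in both parameters. The sets that we use are collinear. In the plane, the order of growth between $\sqrt{\log R}$ and $\log R$ is not determined here. Conlon and Fox noted that removing $R$ would answer a question from \cite{erdos2}: does every sufficiently large $K\subset\E^n$ admit a two-colouring with no monochromatic copy? Our result rules out that approach, but leaves the question open.

The starting point is the idea of Arman and Tsaturian \cite{at}. They rotate a line so that its points trace circles, and use the fact that a large circle cannot be entirely red. Here the line is rotated about a point, so that for $n\ge3$ its points trace spheres. We show that the red part of such a sphere is small, not only in measure but in a suitable capacity. This allows the points of the line to be made blue one scale after another, without spoiling the earlier ones. In the plane the centre of rotation has to be moved as well.

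Below, logarithms are to base $2$, the letters $c$ and $C$ denote positive absolute constants that may change from line to line, and norms of functions are $L^2$ norms.

\section{Existence of a Borel red set}

\begin{theorem}\label{thm:borel}
Let $n\ge2$ and let $K$ be a finite set of integers that is not unavoidable in $\E^n$. Then there is a Borel set $X\subset\R^n$ with no two points at distance $1$ such that, for almost every $(z,u)\in\R^n\times S^{n-1}$, the point $z+ku$ lies in $X$ for some $k\in K$.
\end{theorem}

The proof adapts the transfer argument of \cite[Section 4]{openai}. That argument was applied to a single colour class by Li and Su \cite{ls}, and the lemma below was used one coordinate plane at a time in \cite{hhl}. Related transfer theorems for chromatic numbers are in \cite{davies,kkv}.

Let $\F$ be the field of real algebraic numbers, let $H=SO(2,\F)$, and let $D$ be the compact dual of the discrete group $\F^2$. Let $D_0\subset D$ be the Borel set of characters $x\mapsto e^{i\xi\cdot x}$ with $\xi\in\R^2$. We quote the following result.

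\begin{lemma}[{\cite[Theorem 2.3]{openai}; see also \cite[Theorem 5.1]{ls}}]\label{l:rigid}
If $\nu$ is an $H$-invariant Borel probability measure on $D$ with $\nu(D_0)=0$, then $\nu$ is Haar measure. In particular, $\int\chi(x)\,d\nu(\chi)=0$ for every non-zero $x\in\F^2$.
\end{lemma}

Consider a random set $Y\subset\F^n$, given by a Borel probability measure $P$ on the compact space $\{0,1\}^{\F^n}$. For $0\le j\le n-1$, call it \emph{$j$-regular} if $P$ is translation invariant and the following conditions hold.
\begin{enumerate}
\item[(a)] Almost surely, $Y$ meets $\{z+ku:k\in K\}$ for all $z\in\F^n$ and all unit vectors $u\in\F^n$.
\item[(b)] Almost surely, no two points of $Y$ differ by a unit vector whose first $j$ coordinates are all non-zero.
\item[(c)] If $j\ge1$, then $P(0\in Y,\ te_i\notin Y)\to0$ as $t\to0$ in $\F$, for $i=1,\dots,j+1$.
\end{enumerate}

\begin{lemma}\label{l:step}
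Let $1\le j\le n-1$. If there is a $(j-1)$-regular random set, then there is a $j$-regular one.
\end{lemma}
\begin{proof}
Let $H$ rotate the plane $\Pi=\F e_j+\F e_{j+1}$ and fix the other coordinates. Consider the translation invariant laws that satisfy (a), satisfy (b) for $j-1$, and have the same values $P(0\in Y,\ te_i\notin Y)$ for $i<j$ and $t\in\F$ as the given law. They form a non-empty compact convex set preserved by the abelian group $H$. By the Markov--Kakutani theorem, one of them is $H$-invariant. Call it $P$.

For $\varphi\in L^2(P)$ put $T_x\varphi(Y)=\varphi(Y-x)$. Let $\mathcal H$ be the set of $\varphi$ such that $\|T_x\varphi-\varphi\|\to0$ as $x\to0$ in $\Pi$. This closed subspace contains the constants and is closed under composition with Lipschitz functions. Hence the orthogonal projection onto $\mathcal H$ is a conditional expectation. It commutes with $H$ and with all translations, since they preserve $\mathcal H$. Let $f$ be the indicator of the event $0\in Y$, let $g\ge0$ be its projection, and put $h=f-g$.

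Suppose that $\varphi$ is $H$-invariant and orthogonal to $\mathcal H$. Its spectral measure on $D$ with respect to $(T_x)_{x\in\Pi}$ is $H$-invariant. This measure vanishes on $D_0$, because by dominated convergence the spectral projection for $D_0$ has range in $\mathcal H$. Lemma~\ref{l:rigid} gives $\langle T_x\varphi,\varphi\rangle=0$ for non-zero $x\in\Pi$. By polarization, $\langle T_x\varphi,\varphi'\rangle=0$ for any two such functions $\varphi,\varphi'$.

Let $v\in\F^n$ be a unit vector whose first $j$ coordinates are non-zero. Write $v=x+y$ with $x\in\Pi\setminus\{0\}$ and $y\perp\Pi$. Both $h$ and $T_yh$ are $H$-invariant and orthogonal to $\mathcal H$, so $\langle T_vh,h\rangle=0$. Therefore
$$\langle T_vg,g\rangle=\langle T_vf,f\rangle-\langle T_vh,h\rangle=0.$$
It follows that the random set $Y'=\{x:g(Y-x)>0\}$ satisfies (b) for $j$. Its law is translation invariant. Since $f$ vanishes almost surely where $g$ does, $Y'\supset Y$ almost surely, which gives (a).

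Finally, $\|T_{te_i}g-g\|\to0$ as $t\to0$ for every $i\le j+1$. For $i=j,j+1$ this holds because $g\in\mathcal H$. For $i<j$ it holds because
$$\|T_{te_i}g-g\|^2\le\|T_{te_i}f-f\|^2=2P(0\in Y,\ te_i\notin Y).$$
The property passes to $\min\{1,rg\}$, and then to the $L^2$ limit $\one_{\{g>0\}}$ of these functions as $r\to\infty$. This is (c) for $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Take a colouring with no red $\ell_2$ and no blue copy of $K$. Its red points in $\F^n$ satisfy (a), and (b) for $j=0$. The sets with these two properties form a compact translation invariant family, so the Markov--Kakutani theorem gives a $0$-regular random set. By Lemma~\ref{l:step}, there is an $(n-1)$-regular random set $Y$.

By (c), the map $x\mapsto\one_{\{x\in Y\}}$ from $\F^n$ to $L^2(P)$ is uniformly continuous. It extends to a continuous map $x\mapsto f_x$ on $\R^n$ whose values are indicator functions. Approximating this map by step functions with summable errors, we may choose $f_x(Y)$ jointly Borel in $(x,Y)$. The algebraic unit vectors with non-zero coordinates are dense in $S^{n-1}$. So for every $z\in\R^n$ and $u\in S^{n-1}$, almost surely
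$$f_zf_{z+u}=0\qquad\text{and}\qquad\prod_{k\in K}(1-f_{z+ku})=0.$$
By Fubini's theorem, there is a $Y$ for which both identities hold for almost every $(z,u)$. Put $X_0=\{x:f_x(Y)=1\}$, and let $X$ be the set of density points of $X_0$. It is Borel and differs from $X_0$ by a null set, so almost every set $\{z+ku:k\in K\}$ meets $X$.

Suppose that $x,y\in X$ and $|x-y|=1$. Then $X_0$ fills more than three quarters of two small equal balls centred at $x$ and $y$. For every unit vector $u$ close enough to $y-x$, the points $z$ with $z,z+u\in X_0$ therefore have positive measure. This contradicts the first identity.
\end{proof}

\section{Existence of large blue sets in the plane}

\begin{theorem}\label{thm:plane}
There is a positive integer $a$ such that, for every $m\ge1$ and $b=2^{am}$,
$$\E^2\rightarrow\bigl(\ell_2,\{b^3,b^5,\dots,b^{2m+1}\}\bigr).$$
Consequently, $\Lambda_2(R)\ge c\sqrt{\log R}$ for $R\ge3$.
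\end{theorem}

Five lemmas are used. The first two will be needed again on spheres, so they are stated for a measure $\mu$ on $\R^d$, or on a fixed dyadic cube, whose density lies between $1$ and $2$.

A \emph{dyadic length} is a power of $2$ with integer exponent, and a \emph{cell} is a half-open dyadic cube. The \emph{children} of a cell are its subcells of half the side. Means are taken with respect to $\mu$, and the operator $E_s$ replaces a function by its mean on each cell of side $s$.

Put $q=2^{1/6}$. Let $X$ be a Borel set and $Q$ a cell of side $s$. A bounded Borel function $f\ge0$ is \emph{admissible} for $(X,Q)$ if it vanishes outside $X\cap Q$ and
$$E_{2^{-j}s}f\le q^j\qquad\text{for all }j\ge0.$$
The \emph{capacity} $\cp(X,Q)$ is the supremum of the means over $Q$ of the admissible functions. Let $\cp_sX$ be the function equal to $\cp(X,Q)$ on each cell $Q$ of side $s$.

This is a version of dyadic Hausdorff content, in the dual form given by Frostman's lemma. Large content has been used to force patterns and distances by Kuca, Orponen and Sahlsten \cite{kos} and by Pramanik and Raani \cite{pr}.

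\begin{lemma}\label{l:cap}
For Borel sets $X,X'$ and every dyadic length $s$:
\begin{enumerate}
\item[(i)] $E_s\one_X\le\cp_sX\le1$ and $\cp_s(X\cup X')\le\cp_sX+\cp_sX'$;
\item[(ii)] $\cp_sX\ge\min\{1,\,qE_s\cp_{s/2}X\}\ge E_s\cp_{s/2}X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\one_{X\cap Q}$ is admissible, and admissible functions have mean at most $1$. If $f$ is admissible for $X\cup X'$, then $f\one_X$ and $f\one_{X'\setminus X}$ are admissible for $X$ and $X'$ respectively. This proves (i).

For (ii), choose an admissible function for each child of $Q$. Let $f$ be their sum and $t$ its mean over $Q$. If $t>0$, then $\min\{q,1/t\}f$ is admissible for $(X,Q)$ and has mean $\min\{qt,1\}$. Taking the supremum gives the first inequality, and the second is immediate.
\end{proof}

\begin{lemma}\label{l:few}
Let $A$ be a bounded self-adjoint operator on $L^2(\mu)$ such that $\langle Af,f\rangle=0$ whenever $f$ vanishes outside $X$. Let $s$ be a dyadic length and $\kappa>0$, and suppose that
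$$\|Ah\|\le\kappa2^{-j/3}\|h\|\qquad\text{whenever }j\ge0\text{ and }E_{2^{-j}s}h=0.$$
Then, for every cell $Q$ of side at least $s$, the function $g=\one_Q\cp_sX$ satisfies $\langle Ag,g\rangle\le21\kappa\mu(Q)$.
\end{lemma}
\begin{proof}
Choose an admissible function for each cell of side $s$ in $Q$. Let $f$ be their sum, and put $f_j=E_{2^{-j}s}f$. Then $0\le f_j\le q^j$ and $\int f_j\,d\mu\le\mu(Q)$, so $\|f_j\|^2\le q^j\mu(Q)$. Also $\|f_j-f_{j-1}\|\le\|f_j\|$ and $E_{2^{-(j-1)}s}(f_j-f_{j-1})=0$. Since $f_j\to f$ in $L^2$ and $\langle Af,f\rangle=0$,
$$\langle Af_0,f_0\rangle=-\sum_{j\ge1}\langle A(f_j-f_{j-1}),f_j+f_{j-1}\rangle\le\sum_{j\ge1}\kappa2^{-(j-1)/3}\cdot2q^j\mu(Q)\le21\kappa\mu(Q).$$
The function $f_0$ can be made arbitrarily close to $g$, and the lemma follows.
\end{proof}

In the rest of this section, $\mu$ is Lebesgue measure on $\R^2$, and $A_rh(x)$ is the average of $h$ over the circle of radius $r$ centred at $x$.

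\begin{lemma}\label{l:circle}
If $E_sh=0$, then $\|A_rh\|\le2(s/r)^{1/3}\|h\|$.
\end{lemma}
\begin{proof}
The operator $A_r$ is self-adjoint, and its Fourier multiplier $J_0(r|\xi|)$ has absolute value at most $\min\{1,(r|\xi|)^{-1/2}\}$. Put $L=s^{-2/3}r^{-1/3}$. Split a function $\varphi$ of norm $1$ into the part $\varphi_1$ with frequencies $|\xi|\le L$ and the remainder $\varphi_2$. Then $\|A_r\varphi_2\|\le(rL)^{-1/2}=(s/r)^{1/3}$. By the Poincar\'e inequality on each cell,
$$\|A_r\varphi_1-E_sA_r\varphi_1\|\le s\|\nabla A_r\varphi_1\|\le sL=(s/r)^{1/3}.$$
Since $h$ is orthogonal to $E_sA_r\varphi_1$, we get $|\langle A_rh,\varphi\rangle|=|\langle h,A_r\varphi\rangle|\le2(s/r)^{1/3}\|h\|$.
\end{proof}

\begin{lemma}\label{l:clean}
Let $X\subset\R^2$ be a Borel set with no two points at distance $1$, and let $j\ge0$. There is a union $F$ of cells of side $2^{-j-27}$ such that every cell $Q$ of side $64$ satisfies
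$$\mu(F\cap Q)\ge\tfrac25\mu(Q)\qquad\text{and}\qquad\mu(F\cap X\cap Q)\le q^{-j}\mu(Q).$$
\end{lemma}
\begin{proof}
Put $\gamma_i=\cp_{2^{-i-27}}X$ and $g=\one_Q\gamma_0$. Lemmas~\ref{l:few} and~\ref{l:circle}, with $\kappa=2^{-8}$, give $\langle A_1g,g\rangle\le21\cdot2^{-8}\mu(Q)$. Let $Q^+$ be the square of side $66$ concentric with $Q$. Since $0\le g\le1$, every point $x$ and unit vector $u$ satisfy
$$g(x)+g(x+u)\le\one_{Q^+}(x)+g(x)g(x+u).$$
Integrating over $x$ and averaging over $u$ gives $2\int g\le\bigl((66/64)^2+21\cdot2^{-8}\bigr)\mu(Q)\le\frac65\mu(Q)$.

Let $\tau(x)$ be the least $i$ with $\gamma_i(x)=1$, or $\infty$ if there is none. By Lemma~\ref{l:cap}(ii), on a cell of side $2^{-i-27}$ where $\tau>i$, the mean of $q\gamma_{i+1}$ is at most $\gamma_i$. Hence $\int_Qq^{\min\{i,\tau\}}\gamma_{\min\{i,\tau\}}$ does not increase with $i$, and
$$\int_{Q\cap\{\tau<\infty\}}q^\tau\le\int g\le\tfrac35\mu(Q).$$
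By the Lebesgue density theorem, almost every point of $X$ lies in arbitrarily small cells in which $X$ has density at least $1/q$. In such a cell $X$ has capacity $1$, by Lemma~\ref{l:cap}. Thus $\tau<\infty$ almost everywhere on $X$. Both conclusions now follow with $F=\{\tau>j\}$.
\end{proof}

\begin{lemma}\label{l:segment}
Let $G$ be a Borel set that fills at least one tenth of every cell of side $64$, and let $T>0$. Call $(x,v)\in\R^2\times S^1$ \emph{poor} if $\{t\in[0,T]:x+tv\in G\}$ has measure less than $T/20$. Let $W$ be a square of side at least $T$ that is a union of cells of side $64$. Then the proportion of poor pairs in $W\times S^1$ is at most $CT^{-1/3}$.
\end{lemma}
\begin{proof}
Let $W'$ be the concentric square with three times the side, and put $h=(\one_G-E_{64}\one_G)\one_{W'}$. Then $E_{64}h=0$ and $\|h\|^2\le9\mu(W)$. With normalized measure $dv$ on $S^1$, Lemma~\ref{l:circle} gives
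$$\iint\Bigl|\frac1T\int_0^Th(x+tv)\,dt\Bigr|^2dx\,dv=\frac1{T^2}\int_0^T\!\!\int_0^T\langle A_{|t-t'|}h,h\rangle\,dt\,dt'\le CT^{-1/3}\mu(W).$$
At a poor pair with $x\in W$, the integrand on the left is at least $1/400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $a$ be a large absolute constant, and put $k_i=b^{2i+1}$. Suppose that $\{k_1,\dots,k_m\}$ is not unavoidable, and take $X$ from Theorem~\ref{thm:borel}. Apply Lemma~\ref{l:clean} with $j=60m$. This gives a union $F$ of cells of side $w=2^{-60m-27}$. Let $G$ be obtained by shrinking each of these cells by a factor $2$ about its centre. Then $G$ satisfies the hypothesis of Lemma~\ref{l:segment}, which is used with $T=2\pi b$. Every point at distance less than $w/4$ from $G$ lies in $F$. For large $a$ we have $46/b<w/8$.

Let $W_0$ be a square of side at least $10k_m$ that is a union of cells of side $64$, and let $W$ be the concentric square with three times the side. Choose $z\in W_0$ and $\theta\in[0,2\pi)$ uniformly and independently, and write $e(\theta)=(\cos\theta,\sin\theta)$. Divide $[0,2\pi)$ into $b^{2i}$ equal half-open intervals, called \emph{$i$-intervals}. Let $\theta_i$ be the left end of the $i$-interval containing $\theta$.

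Let $\mathcal E_i$ be the event that $z+k_re(\theta_{r+1})$ is at distance less than $w/8$ from $G$ for every $1\le r\le i$. Let $p_i$ be its probability, so that $p_0=1$. We claim that
\begin{equation}\label{eq:rec}
p_i\ge(p_{i-1}-\eta)/20\qquad(1\le i\le m),\qquad\text{where }\eta=Cb^{-1/3}.
\end{equation}

The event $\mathcal E_{i-1}$ depends only on $z$ and the $i$-interval $I$ containing $\theta$. Put $x=z+k_ie(\theta_i)$. Call $(z,I)$ \emph{bad} if $(x,e'(\omega))$ is poor for almost every $\omega\in I$. Given $\theta$, the point $x$ is uniform in a square contained in $W$ with one ninth of its area. The vector $e'(\theta)$ is uniform on $S^1$. By Lemma~\ref{l:segment}, $(z,I)$ is bad with probability at most $\eta$.

Suppose that $(z,I)$ is not bad, and choose $\omega\in I$ for which $(x,e'(\omega))$ is not poor. Since $k_i|I|=T$, the point $y=x+k_i(\theta-\theta_i)e'(\omega)$ lies in $G$ for at least one twentieth of the angles $\theta\in I$. Moreover,
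$$|z+k_ie(\theta_{i+1})-y|\le k_i|\theta_{i+1}-\theta|+k_i|I|^2\le\frac{2\pi+4\pi^2}{b}<\frac w8.$$
This proves \eqref{eq:rec}, and hence $p_m\ge20^{-m}-\eta$.

On $\mathcal E_m$, each point $z+k_ie(\theta)$ is within $w/8+2\pi/b<w/4$ of $G$, and so lies in $F$. For each $i$, this point lies in $F\cap X$ with probability at most $9q^{-60m}=9\cdot2^{-10m}$. Therefore all $m$ points avoid $X$ with probability at least
$$20^{-m}-C2^{-am/3}-9m2^{-10m}.$$
The last term is less than $20^{-m}/2$, and so is the middle term if $a$ is large. The probability is then positive, contrary to the choice of $X$.

The set $\{k_1,\dots,k_m\}$ is $1$-separated and has diameter at most $2^{3am^2}$. Together with the trivial bound $\Lambda_2(R)\ge1$, this gives the stated estimate.
\end{proof}

\section{Existence of blue sets of logarithmic size}

\begin{theorem}\label{thm:space}
For every $n\ge3$ there are positive integers $N$ and $\lambda$, with $c\cdot1.205^n\le N<\lambda\le2^{Cn}$, such that for every $m\ge1$,
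$$\E^n\rightarrow\bigl(\ell_2,\{\lambda^i+r:1\le i\le m,\ 0\le r<N\}\bigr).$$
Consequently, $\Lambda_n(R)\ge c\cdot1.2^n\log R$ for $R\ge3$.
\end{theorem}

The proof uses a finite unit-distance graph and two lemmas about spheres. Put $d=n-1$.

Frankl and Wilson \cite{fw} proved that, for a prime $p$, a family of $(2p-1)$-subsets of a $d$-set, no two of which meet in exactly $p-1$ elements, has at most $\binom d{p-1}$ members. For large $d$, take $p=(\frac{2-\sqrt2}4+o(1))d$. Then $\binom d{2p-1}/\binom d{p-1}=(\frac{1+\sqrt2}2+o(1))^d$, and $\frac{1+\sqrt2}2>1.207$. Let $V$ consist of the characteristic vectors of all the $(2p-1)$-subsets, divided by $\sqrt{2p}$. For the remaining small $d$, let $V$ be two points at distance $1$.

In both cases $V$ lies on a sphere of radius less than $1$ in $\E^d$, and $|V|\le2^n$. If the largest subset of $V$ with no two points at distance $1$ has $\beta|V|$ points, then
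\begin{equation}\label{eq:beta}
1/|V|\le\beta\le\min\{1/2,\ C\cdot1.205^{-n}\}.
\end{equation}

Let $\mu$ be surface measure on $S=S^{n-1}$. On the ball $|y|\le1/10$ in $\R^d$, the chart $\psi(y)=(y,\sqrt{1-|y|^2})$ is $1.01$-Lipschitz, and its area element lies between $1$ and $1.01$. Let $s_0$ be the largest dyadic length not exceeding $1/(20n)$. From now on, the cells are the dyadic subcubes of $[0,s_0)^d$, identified with their images under $\psi$. Functions on $\Sigma=\psi([0,s_0)^d)$ are extended by zero to $S$. Lemmas~\ref{l:cap} and~\ref{l:few} apply in this setting.

For $k\ge n$, let $B_kh(u)$ be the average of $h$ over $\{v\in S:|u-v|=1/k\}$. This is a self-adjoint operator of norm $1$ on $L^2(S)$.

\begin{lemma}\label{l:sphere}
There is an absolute constant $C_1\ge1$ such that, if $h$ is supported on $\Sigma$ and $E_sh=0$, then $\|B_kh\|\le C_1n(ks)^{1/3}\|h\|$.
\end{lemma}
\begin{proof}
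Let $\alpha$ be the angle subtended by a chord of length $1/k$, so that $\sin\alpha\ge1/(2k)$. The operator $B_k$ acts on the spherical harmonics of degree $l$ as a scalar $b_l$. Apply it to the harmonic polynomial $(x_n+ix_1)^l$ and evaluate at $e_n$. This shows that $b_l$ is the expectation of $(\cos\alpha+i\omega_1\sin\alpha)^l$, where $\omega$ is uniform on $S^{n-2}$.

Write $(\omega_1,\omega_2)=\rho(\cos t,\sin t)$, where $t$ is uniform and independent of $\rho$. Write also $(\cos\alpha,\rho\sin\alpha)=r(\cos\alpha',\sin\alpha')$ with $0<r\le1$. By Laplace's integral for the Legendre polynomial $P_l$, the average over $t$ is $r^lP_l(\cos\alpha')$. For $l\ge1$, Bernstein's inequality \cite[Theorem 7.3.3]{szego} gives
$$|P_l(\cos\alpha')|\le(l\sin\alpha')^{-1/2}\le(l\rho\sin\alpha)^{-1/2}.$$
If $n=3$, then $\rho=1$. If $n>3$ and $0<x<1$, then $\rho\le x$ with probability $1-(1-x^2)^{(n-3)/2}\le nx^2$. In both cases the expectation of $\rho^{-1/2}$ is at most $\int_0^\infty\min\{1,ny^{-4}\}\,dy=\frac43n^{1/4}$. Hence
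$$|b_l|\le2n^{1/4}(k/l)^{1/2}.$$

We may assume that $ks\le1$. Put $L=k(ks)^{-2/3}\ge n$. Split a function $\varphi$ of norm $1$ into the part $\varphi_1$ of degree at most $L$ and the remainder $\varphi_2$. Then
$$\|B_k\varphi_2\|\le2n^{1/4}(ks)^{1/3}\qquad\text{and}\qquad\|\nabla B_k\varphi_1\|\le\sqrt{L(L+n-2)}\le2L.$$
The Poincar\'e inequality on a cube of side $s$ has constant $s/\pi$ in every dimension. Applying it in the chart $\psi$ on each cell, and using $E_sh=0$, we obtain
$$|\langle h,B_k\varphi_1\rangle|\le CsL\|h\|=C(ks)^{1/3}\|h\|.$$
Adding the estimates for $\varphi_1$ and $\varphi_2$ proves the lemma.
\end{proof}

Put $\delta=(210C_1n|V|^2)^{-3}$. The next lemma is the quantitative form of the statement that a large sphere cannot be red. The averaging over copies of $V$ goes back to Larman and Rogers \cite{lr}.

\begin{lemma}\label{l:small}
Let $Z\subset S$ be a Borel set with no two points at distance $1/k$. Let $Q$ be a cell of side at least $100n/k$, and let $s\le\delta/k$ be a dyadic length. Then the mean of $\cp_sZ$ over $Q$ is at most $6\beta/5$.
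\end{lemma}
\begin{proof}
Put $g=\one_Q\cp_sZ$. Apply Lemma~\ref{l:few} to the compression of $B_k$ to $L^2(\Sigma)$. By Lemma~\ref{l:sphere}, we may take $\kappa=C_1n\delta^{1/3}$, so
$$\langle B_kg,g\rangle\le\frac{\mu(Q)}{10|V|^2}.$$

Since $V$ lies on a sphere of radius less than $1$ in $\E^{n-1}$, a congruent copy $V'$ of $\frac1kV$ lies on $S$. Its diameter is less than $2/k$. Join two points of $V'$ by an edge if they are at distance $1/k$. Any numbers $x_v\in[0,1]$ satisfy
$$\sum_{v\in V'}x_v\le\beta|V|+\sum_{vw\text{ an edge}}x_vx_w.$$
To see this, select each $v$ independently with probability $x_v$, and delete one end of every selected edge. At most $\beta|V|$ points remain.

Fix $v_0\in V'$, and let $Q^+$ be the set of points of $S$ within $2/k$ of $Q$. For a rotation $M$, apply the inequality with $x_v=g(Mv)$. All these numbers vanish unless $Mv_0\in Q^+$, so
$$\sum_{v\in V'}g(Mv)\le\beta|V|\one_{Q^+}(Mv_0)+\sum_{vw\text{ an edge}}g(Mv)g(Mw).$$
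Averaging over $M\in SO(n)$ gives
$$|V|\int g\,d\mu\le\beta|V|\mu(Q^+)+|V|^2\langle B_kg,g\rangle.$$

In the chart, $Q^+$ lies in the cube concentric with $Q$ whose side is larger by $4/k$. This cube is contained in the ball $|y|\le1/10$. Therefore $\mu(Q^+)\le1.01(1+\frac1{25n})^n\mu(Q)\le1.1\mu(Q)$. By \eqref{eq:beta}, the mean of $g$ over $Q$ is at most $1.1\beta+1/(10|V|)\le6\beta/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Put $N=\lfloor1/(2\beta)\rfloor$ and $\lambda=\lceil2^{22}n/\delta\rceil$. The bounds on $N$ and $\lambda$ follow from \eqref{eq:beta} and $|V|\le2^n$. Let $K_i=\{\lambda^i+r:0\le r<N\}$, which is contained in $[\lambda^i,2\lambda^i]$.

Suppose that $K=K_1\cup\dots\cup K_m$ is not unavoidable, and take $X$ from Theorem~\ref{thm:borel}. By Fubini's theorem, there is a point $z$ such that the Borel sets
$$Z_k=\{u\in S:z+ku\in X\},\qquad k\in K,$$
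cover almost all of $S$. No two points of $Z_k$ are at distance $1/k$. Let $U_i$ be the union of the sets $Z_k$ with $k\in K_1\cup\dots\cup K_i$, and let $U_0=\emptyset$.

For $i\ge1$, let $s_i$ be the least dyadic length that is at least $100n/\lambda^i$. Note that $s_1\le s_0$. We construct cells $Q_0\supset Q_1\supset\dots\supset Q_m$ such that
\begin{equation}\label{eq:ind}
Q_i\text{ has side }s_{i+1}\qquad\text{and}\qquad\cp(U_i,Q_i)\le3/10.
\end{equation}
Any cell of side $s_1$ can serve as $Q_0$.

Suppose that $Q_{i-1}$ has been chosen, and let $s$ be the largest dyadic length not exceeding $\delta/(2\lambda^i)$. By repeated use of Lemma~\ref{l:cap}(ii), the mean of $\cp_sU_{i-1}$ over $Q_{i-1}$ is at most $3/10$. Lemma~\ref{l:small} applies to $Q_{i-1}$, $s$ and each $Z_k$ with $k\in K_i$. By Lemma~\ref{l:cap}(i), the mean of $\cp_sU_i$ over $Q_{i-1}$ is therefore at most
$$\frac3{10}+N\cdot\frac{6\beta}5\le\frac9{10}.$$
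Choose a cell of side $s$ in $Q_{i-1}$ in which $U_i$ has capacity at most $9/10$.

By Lemma~\ref{l:cap}(ii), if a set has capacity $t<1$ in a cell, then it has capacity at most $t/q$ in some child of that cell. Pass repeatedly to such a child until the side is $s_{i+1}$, and call the resulting cell $Q_i$. Since
$$s_{i+1}<\frac{200n}{\lambda^{i+1}}\le\frac{200\,\delta}{2^{22}\lambda^i}<2^{-12}s,$$
this takes at least twelve steps. As $q^{12}=4$, condition \eqref{eq:ind} holds for $Q_i$.

By Lemma~\ref{l:cap}(i), $U_m$ covers at most $3/10$ of $Q_m$. This contradicts the choice of $z$, so $K$ is unavoidable.

It remains to bound $\Lambda_n(R)$. The set $K$ is $1$-separated, has $mN$ points, and has diameter less than $2\lambda^m$. If $R\ge2\lambda$, take $m=\lfloor\log(R/2)/\log\lambda\rfloor$. Then
$$\Lambda_n(R)\ge\frac{N\log R}{4\log\lambda}\ge\frac{c\cdot1.205^n}{n}\log R\ge c\cdot1.2^n\log R.$$

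If $3\le R<2\lambda$, then $\log R\le Cn$, and Szlam's argument \cite{szlam} suffices. Let $K'$ have at most $N$ points, and suppose that every translate of $K'$ contains a red point. Then for some $x\in K'$ the set $V+x$ has at least $|V|/N>\beta|V|$ red points, two of which are at distance $1$. Hence $K'$ is unavoidable. By comparison of volumes, a maximal $1$-separated subset of a ball of diameter $3$ has at least $(3/2)^n$ points. Therefore $\Lambda_n(R)\ge\min\{N,(3/2)^n\}\ge c\cdot1.2^n\log R$.
\end{proof}

\section{Acknowledgements}
Besides the sources credited above, the choice of nested cells in Section~4 follows a familiar scheme from Diophantine approximation with lacunary sequences; see, for example, Peres and Schlag \cite{ps}.

\begin{thebibliography}{99}

\bibitem{at} A. Arman and S. Tsaturian, A result in asymmetric Euclidean Ramsey theory, \emph{Discrete Math.} \textbf{341} (2018), 1502--1508.

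\bibitem{cf} D. Conlon and J. Fox, Lines in Euclidean Ramsey theory, \emph{Discrete Comput. Geom.} \textbf{61} (2019), 218--225.

\bibitem{ct} G. Csizmadia and G. T\'oth, Note on a Ramsey-type problem in geometry, \emph{J. Combin. Theory Ser. A} \textbf{65} (1994), 302--306.

\bibitem{cmxz} G. Currier, P. Mody, Z. Xie and J. Zhang, Improved bounds for lines and $1$-separated sets in Euclidean Ramsey theory, arXiv:2606.17194 (2026).

\bibitem{davies} J. Davies, Measurable obstructions for unmeasurable colourings, arXiv:2610.12301 (2026).

\bibitem{erdos1} P. Erd\H os, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, Euclidean Ramsey theorems. I, \emph{J. Combin. Theory Ser. A} \textbf{14} (1973), 341--363.

\bibitem{erdos2} P. Erd\H os, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, Euclidean Ramsey theorems. II, in \emph{Infinite and finite sets}, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 529--557.

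\bibitem{fw} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} \textbf{1} (1981), 357--368.

\bibitem{hhl} R. Hoff, G. Hu and Y. Liu, Euclidean Ramsey theory for lines and finite configurations, arXiv:2611.14131 (2026).

\bibitem{juhasz} R. Juh\'asz, Ramsey type theorems in the plane, \emph{J. Combin. Theory Ser. A} \textbf{27} (1979), 152--160.

\bibitem{kkv} M. Koshelev, A. Kupavskii and V. Voronov, Ordinary and measurable colorings of Euclidean three-space, arXiv:2610.18907 (2026).

\bibitem{kos} B. Kuca, T. Orponen and T. Sahlsten, On a continuous S\'ark\"ozy-type problem, \emph{Int. Math. Res. Not.} (2023), 11291--11315.

\bibitem{lr} D. G. Larman and C. A. Rogers, The realization of distances within sets in Euclidean space, \emph{Mathematika} \textbf{19} (1972), 1--24.

\bibitem{ls} S. Li and Y. Su, Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance, arXiv:2610.15424 (2026).

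\bibitem{openai} OpenAI, The Euclidean plane is not five-colorable, preprint with a Lean formalization, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{ps} Y. Peres and W. Schlag, Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation, \emph{Bull. Lond. Math. Soc.} \textbf{42} (2010), 295--300.

\bibitem{pr} M. Pramanik and K. S. Senthil Raani, Distances in sparse sets of large Hausdorff dimension, arXiv:2303.03567 (2023).

\bibitem{szego} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{szlam} A. D. Szlam, Monochromatic translates of configurations in the plane, \emph{J. Combin. Theory Ser. A} \textbf{93} (2001), 173--176.

\end{thebibliography}
\end{document}
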